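\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\DC}{\Delta_{\mathcal C}}
\newcommand{\sPsh}{s\mathcal{PS}h}
\newcommand{\Psh}{\mathcal{PS}h}
\newcommand{\Pre}{\mathcal{P}re}
\newcommand{\Cat}{\mathcal{C}at}
\newcommand{\css}{\mathcal{CSS}}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fN}{\mathfrak N}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sk}{\operatorname{sk}}
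\newcommand{\cosk}{\operatorname{cosk}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\def\noloc{\;{:}\,}

\begin{document}

\title[$\Theta$-spaces and enriched categories]{A direct comparison of $\Theta$-spaces and enriched categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{18N65, 18N40, 18D20, 55U35}

\keywords{$(\infty,n)$-categories, $\Theta$-spaces, Segal category objects, homotopy coherent nerve}

\begin{abstract}
In this paper we show that, for every small category $\C$ and every set $\cS$ of maps of simplicial presheaves on $\C$, a single explicit Quillen equivalence connects the model category for $\Theta\C$-spaces to a model category of strictly enriched categories. When $(\C,\cS)$ is cartesian, this proves a conjecture of Rezk in full. We obtain Quillen equivalent models by complete Segal objects, Segal category objects, and enriched quasi-categories in the same generality, and we show that the direction of the equivalence cannot be reversed.
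\end{abstract}

\maketitle

\section{Introduction}

In \cite{rezktheta}, Rezk associated to any presentation $(\C,\cS)$, consisting of a small category $\C$ and a set $\cS$ of maps of simplicial presheaves on it, a new presentation $(\Theta\C,\cS^\Theta)$. Iterating this construction produces $\Theta_n$-spaces. He conjectured that, whenever the localized injective model category $\sPsh(\C)_\cS$ is cartesian, the model category $\sPsh(\Theta\C)_{\cS^\Theta}$ is Quillen equivalent to that of categories enriched in $\sPsh(\C)_\cS$ \cite[1.6]{rezktheta}.

Bergner and Rezk proved the conjecture for $\Theta_n$-spaces by a zigzag of Quillen equivalences \cite{part1}, \cite{part2}. One link of the zigzag, between $\Theta$-objects and complete Segal objects, holds for any $\C$ with a terminal object. The others pass through Segal category objects and are established only for $\C=\Theta_n$. The strongest later result that we know is due to Gindi \cite{gindi}. He constructs a direct Quillen equivalence from presheaves of sets on $\Theta\C$ to enriched categories, and compares its source with Rezk's model. He assumes that $\C$ is a regular Cartesian Reedy category with a terminal object and that $(\C,\cS)$ is cartesian, and he asks whether more general categories $\C$ can be treated. For $\C=\Theta_n$, Moser, Rasekh, and Rovelli give a homotopy coherent nerve with values in Segal category objects, which is also a Quillen equivalence \cite{mrr}.

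In this paper, we remove all of these hypotheses. For an \emph{arbitrary} presentation $(\C,\cS)$ we give an explicit Quillen equivalence
\[ R\colon \sPsh(\Theta\C)_{\cS^\Theta}\rightleftarrows \Cat(\C,\cS)\noloc \fN \]
(Theorem \ref{main}). The objects of $\Cat(\C,\cS)$ are the categories enriched in $\sPsh(\C)$, and the fibrant ones are those with $\cS$-fibrant mapping objects. If the presentation is cartesian, then $\Cat(\C,\cS)$ is the usual model category of categories enriched in $\sPsh(\C)_\cS$, so Rezk's conjecture holds, with a single Quillen equivalence (Corollary \ref{conjecture}). In the same generality we construct Quillen equivalent model structures for complete Segal objects, for Segal category objects, and on presheaves of sets on $\Theta\C$ (Theorem \ref{discrete}). The last of these answers Gindi's question.

We also determine how far such comparisons can go. In the form given in \cite{part2}, where complete Segal objects are presheaves on $\Delta\times\C$, the comparison with $\Theta$-objects holds for all $\cS$ if and only if the nerve of $\C$ is weakly contractible (Theorem \ref{contractible}). Furthermore, for a nontrivial cartesian presentation there is no left Quillen equivalence from enriched categories to any of these presheaf models (Theorem \ref{direction}).

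The idea of applying the rigidification functor of simplicial sets at one object of $\C$ at a time is taken from \cite{gindi} and \cite{mrr}. Those papers analyze the resulting functor using necklaces and the Reedy structure of $\C$. Our proof uses neither. We control cofibrations by a filtration in the direction of $\Delta$ alone, and we reduce the calculation of mapping objects to the theory of ordinary Segal spaces.

Weak enrichment has been studied in several other ways. Lurie \cite[\S 2]{goodwillie} and Simpson \cite{simpson} develop Segal categories enriched in suitable cartesian model categories, and Lurie compares them with complete Segal objects when the base is an absolute distributor. On the level of $(\infty,1)$-categories, general comparisons are given by Gepner and Haugseng \cite{gh}, \cite{haugseng}. Those methods do not produce a Quillen functor on a model category in which all monomorphisms are cofibrations.

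The paper is arranged as follows. Section 2 collects the results that we quote. In Section 3 we treat $\Theta$-objects and complete Segal objects together, and in Section 4 we construct the functor $R$. Section 5 contains the main comparison, and Section 6 extends it to Segal category objects and presheaves of sets. In Section 7 we draw a consequence for multisimplicial models of $(\infty,n)$-categories, and in Section 8 we prove the two results on the limits of the comparison.

\section{Notation and background}

\subsection{Simplicial presheaves and presentations}

For a small category $\C$, we write $\Psh(\C)\subseteq\sPsh(\C)$ for the categories of presheaves of sets and of simplicial sets, $F$ for the Yoneda embedding, $1$ for the terminal presheaf, and $\Map$ for the simplicial set of maps. We give $\sPsh(\C)$ the injective model structure, whose cofibrations are the monomorphisms and whose weak equivalences are levelwise. Its left Bousfield localization at a set of maps $\cS$ is denoted by $\sPsh(\C)_\cS$, and the weak equivalences there are called $\cS$-\emph{equivalences}. The presentation $(\C,\cS)$ is \emph{cartesian} if $\sPsh(\C)_\cS$ is a cartesian model category. This holds if and only if $s\times Fc$ is an $\cS$-equivalence for all $s\in\cS$ and all objects $c$ \cite[2.11, 2.22]{rezktheta}.

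We often use the following facts. If all objects of its source are cofibrant, a left Quillen functor preserves weak equivalences, and a left Quillen equivalence also reflects them. Left Quillen equivalences satisfy the 2-out-of-3 property \cite[\S 1.3]{hovey}. A left Quillen functor which takes a set of maps between cofibrant objects to weak equivalences remains left Quillen after localizing its source at that set. A Quillen equivalence remains one after localizing its source at such a set and its target at the image of that set \cite[3.3.18, 3.3.20]{hirsch}.

\begin{lemma}[{\cite[2.1.10]{cisinski}}] \label{mono}
Let $K^\bullet$ be a cosimplicial object in a category of presheaves of sets, such that the two cofaces $K^0\to K^1$ have disjoint images. Then the colimit-preserving functor on simplicial sets given by $\Delta^m\mapsto K^m$ preserves monomorphisms.
\end{lemma}

\begin{lemma}[{\cite[2.20]{rezktheta}}] \label{extend}
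Let $\alpha\colon P\to P'$ be a natural transformation of functors $\sPsh(\C)\to\sPsh(\D)$, and let $\mathcal T$ be a set of maps in $\sPsh(\D)$. Suppose that $P$ and $P'$ are left Quillen as functors to the categories of objects under $P(\varnothing)$ and $P'(\varnothing)$, respectively. If $\alpha(\varnothing)$ is a monomorphism and a $\mathcal T$-equivalence, and each $\alpha(Fc)$ is a $\mathcal T$-equivalence, then every $\alpha(A)$ is a $\mathcal T$-equivalence.
\end{lemma}

\subsection{Models for $(\infty,1)$-categories}

Let $G[m]\subseteq F[m]$ be the spine of the discrete simplicial space represented by $[m]$. Let $E^k$ be the nerve of the contractible groupoid with objects $0,\dots,k$, and let $E=E^1$, which we also regard as a discrete simplicial space. We write $\css$ for the complete Segal space model structure on $\sPsh(\Delta)$. It is the localization at the maps $G[m]\to F[m]$ and $E\to F[0]$, and it is cartesian. A map of Segal spaces is a weak equivalence in $\css$ if and only if it is a Dwyer--Kan equivalence, and such a map between complete Segal spaces is a levelwise weak equivalence \cite[7.2, 7.6, 7.7]{rezk}.

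Let $t_!$ be the colimit-preserving functor from simplicial spaces to simplicial sets with $t_!(F[m]\times\Delta^k)=\Delta^m\times E^k$. It is a left Quillen equivalence from $\css$ to the Joyal model structure. The inclusion of simplicial sets as discrete simplicial spaces is a left Quillen equivalence in the other direction, and $t_!$ is a retraction of it \cite[4.11, 4.12]{jt}. The rigidification functor $\fC$ is a left Quillen equivalence from the Joyal model structure to simplicial categories \cite[2.2.5.1]{htt}. Thus
\[ r=\fC\, t_! \]
is a left Quillen equivalence from $\css$ to simplicial categories. The objects of $rZ$ are the vertices of $Z_0$.

\subsection{Enriched categories}

From now on we fix a presentation $(\C,\cS)$ and write $\M=\sPsh(\C)$. Let $[0]$ be the terminal $\M$-category. For $A$ in $\M$, let $[1]_A$ be the $\M$-category with objects $0,1$ which is freely generated by the mapping object $A$ from $0$ to $1$. The functor $A\mapsto[1]_A$ is fully faithful and preserves colimits, as a functor to $\M$-categories under $[0]\amalg[0]$.

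For $m\geq1$, write $\square_m=(\Delta^1)^{m-1}=\fC\Delta^m(0,m)$. Its boundary $\partial\square_m$ is $\fC(\partial\Delta^m)(0,m)$, and
\begin{equation} \label{cell}
\fC\partial\Delta^m\to\fC\Delta^m \quad\text{is a pushout of}\quad [1]_{\partial\square_m}\to[1]_{\square_m},
\end{equation}
attached at the objects $0$ and $m$; see the proof of \cite[2.2.5.1]{htt}.

Suppose that $(\C,\cS)$ is cartesian. The homotopy category of an $\M_\cS$-category $B$ has as morphisms $x\to y$ the maps $1\to B(x,y)$ in the homotopy category of $\M_\cS$. A functor is a \emph{Dwyer--Kan equivalence} if it induces weak equivalences on mapping objects and is essentially surjective on homotopy categories. The model category $\M_\cS$ is excellent in the sense of Lurie, the invertibility hypothesis being inherited from simplicial sets \cite[A.3.2.20]{htt}. Hence we have the following result.

\begin{theorem}[{\cite[A.3.2.4, A.3.2.24]{htt}}] \label{lurie}
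If $(\C,\cS)$ is cartesian, there is a left proper combinatorial model category $\M_\cS\text{-}\Cat$ of small $\M$-categories, whose weak equivalences are the Dwyer--Kan equivalences. The cofibrations are generated by $\varnothing\to[0]$ and the maps $[1]_A\to[1]_{A'}$ for monomorphisms $A\to A'$. An object is fibrant if and only if its mapping objects are fibrant in $\M_\cS$.
\end{theorem}

The empty set of maps is always cartesian, so we always have the model category $\M\text{-}\Cat$. We call an $\M$-functor \emph{fully faithful} if it induces levelwise weak equivalences on mapping objects. Every $\M$-category has a fibrant replacement which is the identity on objects: take any fibrant replacement and pull back its mapping objects to the original set of objects.

\begin{definition}
For an arbitrary presentation, $\Cat(\C,\cS)$ is the left Bousfield localization of $\M\text{-}\Cat$ at the maps $[1]_s$ for $s\in\cS$. It exists by \cite[4.7]{barwick}.
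\end{definition}

An $\M$-category $B$ is the same thing as a set $\ob B$ together with a contravariant functor $c\mapsto B_c$ from $\C$ to simplicial categories with this fixed set of objects. The functors $B\mapsto\ob B$ and $B\mapsto B_c$ jointly reflect isomorphisms. They also have right adjoints; for the second, apply the right adjoint of evaluation at $c$ to mapping objects. Therefore they preserve colimits and jointly detect them.

\section{$\Theta$-objects and complete Segal objects}

In this section we set up two models for weakly enriched categories, in a way which lets us treat both at once.

\subsection{The categories $\Theta\C$ and $\DC$}

Berger's category $\Theta\C$ \cite{berger} has objects $[m](c_1,\dots,c_m)$, with each $c_i$ in $\C$. A morphism to $[p](d_1,\dots,d_p)$ consists of $\delta\colon[m]\to[p]$ in $\Delta$ and components $f_{ij}\colon c_i\to d_j$ for $\delta(i-1)<j\leq\delta(i)$. We abbreviate $[m](c,\dots,c)$ to $[m](c)$.

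Let $\iota\colon\DC\to\Theta\C$ be the inclusion of the subcategory consisting of the objects $[0]$ and $[m](c)$, and of those morphisms whose components are all equal. The functor $q\colon\Delta\times\C\to\DC$ given by $([m],c)\mapsto[m](c)$ collapses $\{[0]\}\times\C$ to a single object. A simplicial presheaf on $\DC$ is thus a simplicial object in $\M$ whose term in degree zero is the constant presheaf on a specified space.

\emph{Throughout, $\D$ denotes either $\Theta\C$ or $\DC$.} In both cases $[0]$ is terminal and there is a projection $\pi\colon\D\to\Delta$. If $\C$ is the terminal category, then $\D=\Delta$. For $X$ in $\sPsh(\D)$ and $c$ in $\C$, define a simplicial space $X_c$ by
\[ (X_c)_m=X([m](c)). \]
This construction is contravariant in $c$ and preserves limits and colimits in $X$. The space $(X_c)_0=X[0]$ does not depend on $c$, and $(\pi^*Z)_c=Z$.

\subsection{Mapping objects}

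For $A$ in $\M$, define $\Sigma A$ in $\sPsh(\D)$ by
\[ (\Sigma A)([m](c_1,\dots,c_m))=\{0,1\}\amalg A(c_1)\amalg\dots\amalg A(c_m). \]
The summands are indexed by the maps $[m]\to[1]$, and for $\D=\Theta\C$ this is Rezk's $V[1](A)$. We have $\Sigma Fc=F[1](c)$, $\Sigma1=\pi^*F[1]$, and $(\Sigma A)_c=\Sigma(A(c))$.

The formula shows that $\Sigma$ is a left Quillen functor from $\M$ to objects under $F[0]\amalg F[0]$. Its right adjoint takes $X$, with vertices $x,y$ of $X[0]$, to the \emph{mapping object} $M_X(x,y)$, whose value at $c$ is the fiber of $X[1](c)\to X[0]^2$ over $(x,y)$. If $X$ is injective fibrant, then so is $M_X(x,y)$, and
\begin{equation} \label{fiber}
\Map(A,M_X(x,y))\longrightarrow\Map(\Sigma A,X)\longrightarrow X[0]^2
\end{equation}
is a fibration sequence over $(x,y)$. A map of injective fibrant objects is \emph{fully faithful} if it induces levelwise weak equivalences on all mapping objects.

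\subsection{The Segal and completeness conditions}

For $\theta=[m](c_1,\dots,c_m)$ in $\D$, the \emph{Segal map} is the inclusion
\[ G\theta=F[1](c_1)\cup_{F[0]}\dots\cup_{F[0]}F[1](c_m)\longrightarrow F\theta. \]

\begin{definition}
Let $\cS^\D$ consist of the Segal maps, the map $\pi^*E\to F[0]$, and the maps $\Sigma s$ for $s\in\cS$. An object of $\sPsh(\D)$ is \emph{Segal} if it is injective fibrant and local for the Segal maps. A Segal object is \emph{complete} if it is also local for $\pi^*E\to F[0]$.
\end{definition}

By \eqref{fiber}, the $\cS^\D$-fibrant objects are the complete Segal objects whose mapping objects are $\cS$-local. For $\D=\Theta\C$, the set $\cS^\D$ is Rezk's $\cS^\Theta$, and the fibrant objects are the $\Theta$-objects of \cite{part2}. For $\D=\DC$, they are the complete Segal objects of \cite{part2} with essential constancy in degree zero replaced by strict constancy; we compare the two notions in Section 8.

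\begin{prop} \label{underlying}
Let $X$ be a Segal object of $\sPsh(\D)$.
\begin{enumerate}
\item Each $X_c$ is a Segal space, with mapping spaces $M_X(x,y)(c)$.
\item The simplicial space $UX\colon[m]\mapsto\Map(\pi^*F[m],X)$ is a Segal space, with $(UX)_0=X[0]$ and mapping spaces $\Map(1,M_X(x,y))$. It is complete if $X$ is.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{mono} applies to the cosimplicial objects $[m]\mapsto F[m](c)$ and $[m]\mapsto\pi^*F[m]$. Hence $X_c$ and $UX$ are Reedy fibrant, and (1) follows. In (2), the mapping spaces are given by \eqref{fiber}, and completeness follows by adjunction. It remains to show that $\pi^*G[m]\to\pi^*F[m]$ is an equivalence for the localization at the Segal maps. We follow \cite[\S 5]{rezktheta}.

For $\D=\Theta\C$, consider the presheaf
\[ V[m](A_1,\dots,A_m)\colon [k](c_1,\dots,c_k)\longmapsto\coprod_{\delta\colon[k]\to[m]}\ \prod_{i=1}^k\ \prod_{j=\delta(i-1)+1}^{\delta(i)}A_j(c_i), \]
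and the inclusion $\alpha$ of the summands for which $\delta$ lies in $G[m]$. If all the $A_j$ are representable, then $\alpha$ is a Segal map. If some $A_j$ is empty, then $\alpha$ is a coproduct of two such inclusions of smaller length. In each variable separately, the source and target of $\alpha$ are left Quillen in the sense of Lemma \ref{extend}. By that lemma, and by induction first on $m$ and then on the number of nonrepresentable $A_j$, the map $\alpha$ is always an equivalence. Now take every $A_j$ to be $1$.

For $\D=\DC$, use instead the presheaf whose value at $[k](c)$ has one copy of $A(c)$ for each nonconstant $\delta\colon[k]\to[m]$ and one point for each constant $\delta$. The corresponding inclusion is an isomorphism for $A=\varnothing$ and a Segal map for representable $A$. Lemma \ref{extend} gives the case $A=1$.
\end{proof}

The next result gives two criteria for recognizing levelwise weak equivalences.

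\begin{prop} \label{recognize}
A fully faithful map $f\colon X\to Y$ of Segal objects is a levelwise weak equivalence in either of the following cases:
\begin{enumerate}
\item the map $X[0]\to Y[0]$ is a weak equivalence; or
\item both $X$ and $Y$ are complete, and $\pi_0X[0]\to\pi_0Y[0]$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
In case (1), the map $X[1](c)\to Y[1](c)$ is a map of fibrations which is a weak equivalence on bases and on fibers, so it is a weak equivalence. The Segal condition gives the result at all other objects.

In case (2), Proposition \ref{underlying} shows that $Uf$ is a Dwyer--Kan equivalence of complete Segal spaces. Therefore it is a levelwise weak equivalence, and we are in case (1).
\end{proof}

\section{The realization functor}

In this section we define the functor $R$, show that it is left Quillen, and calculate its effect on mapping objects.

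\begin{definition}
For $X$ in $\sPsh(\D)$, let $RX$ be the $\M$-category with
\[ \ob RX=X[0]_0,\qquad (RX)_c=r(X_c). \]
\end{definition}

The functor $R$ preserves colimits, since $\ob R(-)$ and each $(R(-))_c$ do. Its right adjoint is the \emph{coherent nerve}
\[ (\fN B)(\theta)_k=\Hom(R(F\theta\times\Delta^k),B). \]
The vertices of $(\fN B)[0]$ are the objects of $B$. Note that $R\iota^*=R$.

\subsection{Cofibrations and weak equivalences}

Monomorphisms of presheaves on an arbitrary category have no useful cell decomposition. The point of the next proof is that we do not need one.

\begin{prop} \label{cof}
The functor $R$ takes monomorphisms to cofibrations.
\end{prop}

\begin{proof}
Let $X\to X'$ be a monomorphism, and set $K(c)=t_!(X_c)$ and $K'(c)=t_!(X'_c)$. Then $K$ is a subfunctor of $K'$, and each $K'(c)$ has the same set of vertices $O=X'[0]_0$. For $m\geq0$, let $K^m(c)=K(c)\cup\sk_mK'(c)$. Let $B^m$ be the $\M$-category with objects $O$ and $B^m_c=\fC K^m(c)$. Then $B^0$ is the coproduct of $RX$ with copies of $[0]$, and $RX'$ is the colimit of the $B^m$. It suffices to show that $B^{m-1}\to B^m$ is a cofibration for $m\geq1$.

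For $x=(x_0,\dots,x_m)\in O^{m+1}$, let $A'_x(c)$ be the set of $m$-simplices of $K'(c)$ with vertices $x$, and let $A_x(c)$ be the subset of those lying in $K^{m-1}(c)$. Then $A_x\subseteq A'_x$ are presheaves of sets on $\C$. Consider the subobject
\[ L_x=(A_x\times\square_m)\cup(A'_x\times\partial\square_m)\subseteq A'_x\times\square_m \]
in $\M$. Each $\sigma\in A'_x(c)$ induces a map $\square_m\to B^m_c(x_0,x_m)$, naturally in $c$, so we obtain $A'_x\times\square_m\to B^m(x_0,x_m)$.

The restriction of this map to $L_x$ lifts canonically to $B^{m-1}(x_0,x_m)$. On $A_x\times\square_m$ we use that $\sigma$ lies in $K^{m-1}(c)$, and on $A'_x\times\partial\square_m$ we use that its boundary does. The two lifts agree on the intersection. We obtain a commutative square
\[ \xymatrix{ {\coprod_x[1]_{L_x}} \ar[r]\ar[d] & B^{m-1}\ar[d]\\ {\coprod_x[1]_{A'_x\times\square_m}} \ar[r] & B^m } \]
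whose left-hand map is a cofibration. We claim that it is a pushout.

Both vertical maps are bijective on objects, so it is enough to check the claim at each $c$. There, $A'_x(c)\times\square_m$ is obtained from $L_x(c)$ by attaching one copy of $\square_m$ along its boundary for each element of $A'_x(c)\setminus A_x(c)$. As $x$ varies, these elements are precisely the nondegenerate $m$-simplices of $K'(c)$ which are not in $K(c)$. Thus the pushout at $c$ is obtained from $\fC K^{m-1}(c)$ by attaching $[1]_{\partial\square_m}\to[1]_{\square_m}$ once for each such simplex. By \eqref{cell}, the result is $\fC K^m(c)$.
\end{proof}

\begin{lemma} \label{criterion}
Let $f\colon X\to Y$ be a map in $\sPsh(\D)$. If each $f_c$ is a weak equivalence in $\css$ and $\pi_0X[0]\to\pi_0Y[0]$ is surjective, then $Rf$ is a weak equivalence in $\M\text{-}\Cat$.
\end{lemma}

\begin{proof}
Each $r(f_c)$ is a Dwyer--Kan equivalence, so $Rf$ is fully faithful. An edge of $Y[0]$ gives a functor $R(F[0]\times\Delta^1)\to RY$. The source is the simplicial category $\fC E$, with its mapping spaces regarded as constant presheaves, and its two objects are isomorphic in its homotopy category. Therefore vertices in the same component of $Y[0]$ are isomorphic in the homotopy category of $RY$, and $Rf$ is essentially surjective.
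\end{proof}

We write $\varnothing^\D$ for the set $\cS^\D$ in the case where $\cS$ is empty.

\begin{prop} \label{quillenpair}
The functor $R\colon\sPsh(\D)_{\varnothing^\D}\to\M\text{-}\Cat$ is left Quillen.
\end{prop}

\begin{proof}
By Proposition \ref{cof} and Lemma \ref{criterion}, $R$ is left Quillen for the injective model structure and takes $\pi^*E\to F[0]$ to a weak equivalence. The Segal maps are bijective at $[0]$. So it remains to show that $(G\theta)_c\to(F\theta)_c$ is a weak equivalence in $\css$, where $\theta=[m](c_1,\dots,c_m)$. For $\D=\DC$, this map is a pushout of a coproduct of copies of $G[m]\to F[m]$.

For $\D=\Theta\C$, we adapt a decomposition from \cite[\S 3]{part2}. The object $(F\theta)_c$ is the discrete nerve of the category with objects $0,\dots,m$ in which the morphisms $i\to j$, for $i\leq j$, are the elements of $\prod_{i<k\leq j}\C(c,c_k)$. Let $N_p$ consist of the simplices whose first and last vertices differ by at most $p$, so that $N_1=(G\theta)_c$ and $N_m=(F\theta)_c$.

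For $p\geq2$, let $T_p\subseteq F[p]$ be the union of the first and last faces. The simplices not in $T_p$ are those containing both $0$ and $p$. Hence $N_p$ is obtained from $N_{p-1}$ by attaching one copy of $F[p]$ along $T_p$ for each morphism $i\to i+p$. Now $T_p=F[p-1]\cup_{F[p-2]}F[p-1]$, and $G[p]$ is the corresponding pushout of spines, so $G[p]\to T_p$ is a weak equivalence in $\css$. Thus $T_p\to F[p]$ is an acyclic cofibration, and so is $N_1\to N_m$.
\end{proof}

\subsection{Mapping objects of the realization}

\begin{lemma} \label{Q}
There is a left Quillen equivalence $Q$ from simplicial sets to simplicial sets, connected to the identity by a zigzag of natural weak equivalences, such that $r\Sigma K\cong[1]_{QK}$ naturally in $K$.
\end{lemma}

\begin{proof}
The simplicial set $t_!\Sigma K$ is obtained from a product $\Delta^1\times K'$ by collapsing each end to a point. Thus it has two vertices, and each of its nondegenerate simplices of positive dimension begins at $0$ and ends at $1$. By \eqref{cell}, $r\Sigma K$ has the form $[1]_{QK}$, and the functor $Q$ so defined preserves monomorphisms. It preserves colimits and weak equivalences because $r\Sigma$ does so, as a functor to simplicial categories under $[0]\amalg[0]$. Since $Q\Delta^0=\Delta^0$, each $Q\Delta^k$ is weakly contractible.

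Let $Q'$ be the colimit-preserving functor with $Q'\Delta^k=Q\Delta^k\times\Delta^k$. It preserves monomorphisms by Lemma \ref{mono}. The projections $Q\leftarrow Q'\to\id$ are weak equivalences on simplices, and hence on all simplicial sets by induction over skeleta. In particular $Q$ is a Quillen equivalence.
\end{proof}

Let $Q^!$ be the right adjoint of $Q$. We apply both functors levelwise to objects of $\M$. If $H$ is levelwise fibrant, then $Q^!H\simeq QQ^!H\simeq H$ by a zigzag of levelwise weak equivalences. Since $(\Sigma A)_c=\Sigma(A(c))$, we have $R\Sigma A\cong[1]_{QA}$, and passing to right adjoints gives
\begin{equation} \label{nervemaps}
M_{\fN B}(x,y)\cong Q^!B(x,y).
\end{equation}
Applying $R$ to the counit $\Sigma M_X(x,y)\to X$ gives a map
\[ \kappa\colon QM_X(x,y)\longrightarrow RX(x,y). \]
Suppose that $\varphi\colon RX\to B$ is adjoint to $\psi\colon X\to\fN B$. Under \eqref{nervemaps}, the map which $\psi$ induces on $M_X(x,y)$ is adjoint to the composite
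\begin{equation} \label{composite}
QM_X(x,y)\xrightarrow{\ \kappa\ }RX(x,y)\xrightarrow{\ \varphi\ }B(\varphi x,\varphi y).
\end{equation}

\begin{prop} \label{key}
Let $X$ be a Segal object. Then $\kappa$ is a levelwise weak equivalence. Consequently, if $B$ is fibrant in $\M\text{-}\Cat$, then a functor $\varphi\colon RX\to B$ is fully faithful if and only if its adjoint $\psi\colon X\to\fN B$ is fully faithful.
\end{prop}

\begin{proof}
Evaluating $\kappa$ at $c$ gives the corresponding map for $X_c$, which is a Segal space by Proposition \ref{underlying}. So for the first statement we may assume that $\C$ is the terminal category and $R=r$.

Choose a fibrant replacement $\varphi\colon rX\to B$. As $r$ is a Quillen equivalence, the adjoint $\psi$ is a weak equivalence in $\css$. It is a map of Segal spaces, so it is a Dwyer--Kan equivalence, and $M_X(x,y)\to Q^!B(\varphi x,\varphi y)$ is a weak equivalence. As $Q$ is a Quillen equivalence, the composite \eqref{composite} is a weak equivalence, and therefore so is $\kappa$.

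For the second statement, let $\C$ be arbitrary. The mapping objects of $B$ are levelwise fibrant. Hence $\psi$ is fully faithful if and only if each composite \eqref{composite} is a levelwise weak equivalence. By the first statement, this holds if and only if $\varphi$ is fully faithful.
\end{proof}

\section{Comparison between $\Theta$-objects and enriched categories}

We can now prove the main result.

\begin{theorem} \label{main}
Let $(\C,\cS)$ be any presentation, and let $\D$ be $\Theta\C$ or $\DC$. The adjoint pair
\[ R\colon\sPsh(\D)_{\cS^\D}\rightleftarrows\Cat(\C,\cS)\noloc\fN \]
is a Quillen equivalence. An object of $\Cat(\C,\cS)$ is fibrant if and only if its mapping objects are $\cS$-fibrant.
\end{theorem}

\begin{proof}
First suppose that $\cS$ is empty. We have a Quillen pair by Proposition \ref{quillenpair}, and we show that its derived counit and unit are weak equivalences.

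Let $B$ be fibrant. Then $\fN B$ is Segal, and the counit $R\fN B\to B$ is adjoint to the identity. By Proposition \ref{key} it is fully faithful. It is also bijective on objects, so it is a weak equivalence.

Since every object of $\sPsh(\D)$ is cofibrant, it is enough to consider the derived unit at a fibrant object $X$. Choose a fibrant replacement $RX\to B$ which is the identity on objects. Its adjoint $X\to\fN B$ is a map of complete Segal objects. It is fully faithful by Proposition \ref{key}, and it is bijective on vertices at $[0]$. By Proposition \ref{recognize}(2), it is a levelwise weak equivalence.

For general $\cS$, we localize the source at the maps $\Sigma s$ and the target at their images $R\Sigma s=[1]_{Qs}$, and obtain a Quillen equivalence. By Lemma \ref{Q}, the map $[1]_{Qs}$ is weakly equivalent to $[1]_s$ in $\M\text{-}\Cat$, so the target is $\Cat(\C,\cS)$.

Finally, a fibrant object $B$ of $\M\text{-}\Cat$ is local for $R\Sigma s$ if and only if $\fN B$ is local for $\Sigma s$. By \eqref{fiber} and \eqref{nervemaps}, this holds if and only if each $Q^!B(x,y)\simeq B(x,y)$ is local for $s$.
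\end{proof}

In particular, a map $f$ is an $\cS^\D$-equivalence if and only if $Rf$ is a weak equivalence in $\Cat(\C,\cS)$.

\begin{cor} \label{restrict}
For any presentation, $\iota^*\colon\sPsh(\Theta\C)_{\cS^\Theta}\to\sPsh(\DC)_{\cS^{\DC}}$ is a left Quillen equivalence.
\end{cor}

\begin{proof}
The functor $\iota^*$ preserves colimits and monomorphisms. It preserves weak equivalences because $R\iota^*=R$. Now apply the 2-out-of-3 property.
\end{proof}

We next deduce Rezk's conjecture, and observe that his hypothesis is exactly what is needed for his description of the weak equivalences.

\begin{cor} \label{conjecture}
If $(\C,\cS)$ is cartesian, then $\Cat(\C,\cS)=\M_\cS\text{-}\Cat$, so that
\[ R\colon\sPsh(\Theta\C)_{\cS^\Theta}\rightleftarrows\M_\cS\text{-}\Cat\noloc\fN \]
is a Quillen equivalence. Conversely, if every weak equivalence in $\Cat(\C,\cS)$ induces $\cS$-equivalences on mapping objects, then $(\C,\cS)$ is cartesian.
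\end{cor}

\begin{proof}
By Theorems \ref{lurie} and \ref{main}, the two model structures have the same cofibrations and the same fibrant objects, so they coincide \cite[15.3.1]{riehl}.

For the converse, let $s\colon A\to A'$ be in $\cS$. Glue the object $1$ of $[1]_A$ and of $[1]_{A'}$ to the object $0$ of $[1]_{Fc}$. By left properness, the map
\[ [1]_A\cup_{[0]}[1]_{Fc}\longrightarrow[1]_{A'}\cup_{[0]}[1]_{Fc} \]
is a weak equivalence. On mapping objects from the first object to the last, it is $s\times Fc$.
\end{proof}

The comparison is also compatible with products. For $\D=\Theta\C$, the second statement below is the main theorem of \cite{rezktheta}.

\begin{prop} \label{products}
The natural map $R(X\times Y)\to RX\times RY$ is a weak equivalence in $\M\text{-}\Cat$. If $(\C,\cS)$ is cartesian, then so is $(\D,\cS^\D)$.
\end{prop}

\begin{proof}
For simplicial spaces, the map $t_!(Z\times Z')\to t_!Z\times t_!Z'$ is an isomorphism when $Z$ and $Z'$ are discrete. Both sides preserve weak equivalences in each variable, and every object of $\css$ is weakly equivalent to a discrete one. So this map is always a weak equivalence in the Joyal model structure. The functor $\fC$ preserves products up to Dwyer--Kan equivalence \cite[2.2.5.6]{htt}, and hence so does $r$. Thus $R(X\times Y)\to RX\times RY$ is fully faithful, and it is bijective on objects.

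If $(\C,\cS)$ is cartesian, then the product with any $\M$-category preserves the Dwyer--Kan equivalences of $\M_\cS\text{-}\Cat$. By Corollary \ref{conjecture}, the functor $X\times-$ therefore preserves $\cS^\D$-equivalences.
\end{proof}

\begin{remark}
By \cite{haugseng}, the model category $\M\text{-}\Cat$ presents $\infty$-categories enriched in presheaves of spaces on $\C$. Theorem \ref{main} thus says that $(\Theta\C,\cS^\Theta)$ presents those whose mapping objects lie in the $\infty$-category $\mathcal V$ presented by $(\C,\cS)$. Every presentable $\infty$-category occurs as $\mathcal V$, whether or not it is cartesian closed.
\end{remark}

\section{Equivalence with Segal category objects and enriched quasi-categories}

Let $\Pre(\D)\subseteq\sPsh(\D)$ be the full subcategory of objects $X$ such that $X[0]$ is discrete. It is the category of presheaves of sets on a localization of $\D\times\Delta$. We have inclusions
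\[ \Psh(\D)\subseteq\Pre(\D)\subseteq\sPsh(\D) \]
which preserve limits and colimits. The objects of $\Pre(\DC)$ are the simplicial objects in $\M$ with a set in degree zero.

\begin{definition}
A \emph{Segal category object} is a Segal object $X$ of $\sPsh(\D)$ such that $X[0]$ is discrete and each $M_X(x,y)$ is $\cS$-local.
\end{definition}

\begin{prop} \label{exists}
Each of $\Psh(\D)$ and $\Pre(\D)$ has a left proper combinatorial model structure whose cofibrations are the monomorphisms and whose weak equivalences are the $\cS^\D$-equivalences. These model structures are cartesian if $(\C,\cS)$ is.
\end{prop}

\begin{proof}
We apply Smith's theorem \cite[1.7, 1.15, 1.18]{beke}. In a presheaf category the monomorphisms are generated by a set. The proposed weak equivalences are the preimage, under a colimit-preserving functor, of the weak equivalences of a combinatorial model category. So they form an accessible class \cite[\S A.2.6]{htt}, which is closed under retracts and has the 2-out-of-3 property. The monomorphisms among them are closed under pushouts and transfinite composition.

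It remains to check that a map $f\colon X\to Y$ with the right lifting property with respect to monomorphisms is a weak equivalence. Such a map has a section $g$. Lifting against $X\amalg X\to X\times\pi^*E$ gives a homotopy $X\times\pi^*E\to X$ from the identity to $gf$. The projection $X\times\pi^*E\to X$ is an $\cS^\D$-equivalence, by Lemma \ref{criterion} and Theorem \ref{main}. Hence $f$ is invertible in the homotopy category of $\sPsh(\D)_{\cS^\D}$, as required.

Left properness holds because all objects are cofibrant, and the last statement follows from Proposition \ref{products}.
\end{proof}

We use the right adjoint to the inclusion of $\Pre(\D)$, which is constructed as in \cite{thesis} and \cite[\S 9]{part2}. For a space $K$, let $\cosk K$ be the presheaf $[m](c_1,\dots,c_m)\mapsto K^{m+1}$. The functor $\cosk$ is right adjoint to $X\mapsto X[0]$. Define
\[ \rho W=W\times_{\cosk W[0]}\cosk(W[0]_0)\subseteq W. \]
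Any map to $W$ from an object of $\Pre(\D)$ factors uniquely through $\rho W$, so $\rho$ is the desired right adjoint.

\begin{lemma} \label{rho}
If $W$ is $\cS^\D$-fibrant, then $\rho W$ is a Segal category object and $\rho W\to W$ is an $\cS^\D$-equivalence.
\end{lemma}

\begin{proof}
If $Y\to Y'$ is a levelwise acyclic monomorphism, then so is $Y\cup_{Y[0]}Y'[0]\to Y'$, where $Y[0]$ and $Y'[0]$ are regarded as constant presheaves. By adjunction, $W\to\cosk W[0]$ is an injective fibration. Discrete presheaves are injective fibrant, so $\rho W$ is injective fibrant.

The maps expressing the Segal condition for $\rho W$ are base changes of those for $W$, which are acyclic fibrations. The mapping objects of $\rho W$ are those of $W$. Thus $\rho W$ is a Segal category object. By Proposition \ref{underlying}, each $(\rho W)_c\to W_c$ is a Dwyer--Kan equivalence of Segal spaces. Lemma \ref{criterion} and Theorem \ref{main} complete the proof.
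\end{proof}

\begin{theorem} \label{discrete}
For any presentation $(\C,\cS)$, all the functors in the commutative diagram
\[ \xymatrix{ \Psh(\Theta\C)\ar[r]\ar[d]_{\iota^*} & \Pre(\Theta\C)\ar[r]\ar[d]_{\iota^*} & \sPsh(\Theta\C)_{\cS^\Theta}\ar[d]_{\iota^*}\ar[dr]^R & \\
\Psh(\DC)\ar[r] & \Pre(\DC)\ar[r] & \sPsh(\DC)_{\cS^{\DC}}\ar[r]_-R & \Cat(\C,\cS) } \]
are left Quillen equivalences. The fibrant objects of $\Pre(\D)$ are precisely the Segal category objects.
\end{theorem}

\begin{proof}
All of these functors are left Quillen, by Proposition \ref{exists}, Theorem \ref{main}, and Corollary \ref{restrict}. The inclusion $\Pre(\D)\to\sPsh(\D)_{\cS^\D}$ reflects weak equivalences, and its counit is a weak equivalence at fibrant objects by Lemma \ref{rho}. So it is a Quillen equivalence \cite[1.3.16]{hovey}.

For the inclusion $j\colon\Psh(\D)\to\sPsh(\D)_{\cS^\D}$, we follow the pattern of \cite{jt} and \cite{ara}. Let $X_{(k)}$ be the presheaf of $k$-simplices of $X$, and define
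\[ \ell X=\int^{[k]\in\Delta}X_{(k)}\times\pi^*E^k. \]
The functor $\ell\colon\sPsh(\D)\to\Psh(\D)$ preserves colimits. It preserves monomorphisms, by Lemma \ref{mono} applied to the cosimplicial sets $[k]\mapsto(E^k)_m$. We have $\ell j\cong\id$, $(\ell X)[0]\cong X[0]_0$, and $(\ell X)_c\cong t_!(X_c)$, from which $Rj\ell\cong R$. Hence $\ell$ preserves weak equivalences, and $j\ell$ is a left Quillen equivalence. Since both composites of $j$ and $\ell$ are Quillen equivalences, so is $j$. The remaining functors are Quillen equivalences by the 2-out-of-3 property.

Suppose that $X$ is fibrant in $\Pre(\D)$, and choose an acyclic cofibration $X\to W$ in $\sPsh(\D)_{\cS^\D}$ with $W$ fibrant. By Lemma \ref{rho}, the map $X\to\rho W$ is an acyclic cofibration. Thus $X$ is a retract of a Segal category object, and so is one itself.

Conversely, let $X$ be a Segal category object. Choose a fibrant replacement $RX\to B$ in $\M\text{-}\Cat$ which is the identity on objects. By Proposition \ref{key} and Lemma \ref{Q}, the mapping objects of $B$ are levelwise equivalent to those of $X$. Hence $B$ is fibrant in $\Cat(\C,\cS)$, and $Z=\rho\fN B$ is fibrant in $\Pre(\D)$. The map $X\to Z$ is fully faithful and is bijective at $[0]$, so it is a levelwise weak equivalence by Proposition \ref{recognize}(1).

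The mapping path object $Y=X\times_ZZ^{\Delta^1}$ lies in $\Pre(\D)$, because $Z[0]$ is discrete. Since $X$ and $Z$ are injective fibrant, $Y\to Z$ is an acyclic injective fibration, so it has the right lifting property with respect to all monomorphisms. Thus $Y$ is fibrant in $\Pre(\D)$, and so is its retract $X$.
\end{proof}

\begin{remark}
When $\M_\cS$ is the model category for $\Theta_n$-spaces, $\Pre(\DC)$ is the model category for Segal category objects of \cite{part1}, \cite{part2}, and $\Psh(\Theta\C)$ is Ara's model category for $(n+1)$-quasi-categories \cite{ara}. The description of the fibrant objects of $\Pre(\D)$ goes back to Bergner \cite{fibrant} when $\C$ is the terminal category.
\end{remark}

\section{A cartesian multisimplicial model for $(\infty,n)$-categories}

In this section we iterate the construction $\DC$. Let $\Delta^{(0)}$ be the terminal category and let $\cS_0$ be empty. Define $\Delta^{(n+1)}=\Delta_{\Delta^{(n)}}$ and $\cS_{n+1}=(\cS_n)^{\Delta^{(n+1)}}$. The category $\Delta^{(n)}$ is the quotient of $\Delta\times\dots\times\Delta$ used by Simpson \cite{ncats}. Simplicial presheaves on it are the $n$-fold simplicial spaces $X$ for which each $X(m_1,\dots,m_{i-1},0,-,\dots,-)$ is constant. There are functors $u_n\colon\Delta^{(n)}\to\Theta_n$, given by $u_0=\id$ and $u_{n+1}=\Theta(u_n)\circ\iota$.

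Rezk observed that it was unclear whether any multisimplicial model for $(\infty,n)$-categories is both cartesian and simplicial \cite[1.7]{rezktheta}. The following model is both.

\begin{cor}
The simplicial model category $\sPsh(\Delta^{(n)})_{\cS_n}$ is cartesian, and $u_n^*$ is a left Quillen equivalence to it from the model category for $\Theta_n$-spaces.
\end{cor}

\begin{proof}
The first statement follows from Proposition \ref{products} by induction. For the second, suppose that $u_n^*$ is a left Quillen equivalence. It preserves products, so applying it to mapping objects gives a left Quillen equivalence $v$ between the model categories of enriched categories \cite[A.3.2.6]{htt}. By the definition of $R$, we have $Ru_{n+1}^*=vR$. Hence $u_{n+1}^*$ preserves weak equivalences as well as monomorphisms, and it is a left Quillen equivalence by the 2-out-of-3 property.
\end{proof}

\section{Limits of the comparison}

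\subsection{Complete Segal objects in $\sPsh(\Delta\times\C)$}

Let $\cS^\Delta$ be the set of maps in $\sPsh(\Delta\times\C)$ consisting of
\[ G[m]\times Fc\to F[m]\times Fc,\qquad E\to1,\qquad q^*\Sigma s,\qquad F[0]\times Fc\to1, \]
for all $m$, all objects $c$, and all $s\in\cS$. Let $d=\iota q\colon\Delta\times\C\to\Theta\C$. When $\C$ has a terminal object, these are the localizing set and the comparison functor of \cite{part2}, where $d^*$ is shown to be a Quillen equivalence. The first part of the next proof is modeled on the argument in \cite[\S 6]{part2}.

\begin{theorem} \label{contractible}
The functor $d^*\colon\sPsh(\Theta\C)_{\cS^\Theta}\to\sPsh(\Delta\times\C)_{\cS^\Delta}$ is always left Quillen. If the nerve $N\C$ is weakly contractible, then it is a Quillen equivalence for every $\cS$. If it is a Quillen equivalence for $\cS=\varnothing$, then $N\C$ is weakly contractible.
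\end{theorem}

\begin{proof}
By Corollary \ref{restrict}, we may replace $d^*$ by $q^*$. The presheaf $q^*F[m](c)$ is obtained from $F[m]\times Fc$ by collapsing each of the $m+1$ copies of $F[0]\times Fc$ to $1$. Thus $q^*$ takes the Segal maps to pushouts of the maps $G[m]\times Fc\to F[m]\times Fc$. It takes the other maps of $\cS^{\DC}$ into $\cS^\Delta$, so it is left Quillen.

The same description shows that, for injective fibrant $W$,
\[ (q_*W)([m](c))=W([m],c)\times_{W([0],c)^{m+1}}\Map(1,W)^{m+1}, \]
and that this is a homotopy pullback. So if $W$ is local for the maps $F[0]\times Fc\to1$, then the counit $q^*q_*W\to W$ is a levelwise weak equivalence.

Suppose that $N\C$ is weakly contractible. Let $X$ be $\cS^{\DC}$-fibrant, and let $q^*X\to W$ be an injective fibrant replacement. The space $\Map(1,W)$ is the homotopy limit over $\C^{op}$ of the constant diagram $X[0]$, namely $\Map(N\C,X[0])$. So $X[0]\to\Map(1,W)$ is a weak equivalence, and hence so is each $\Map(1,W)\to W([0],c)$.

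Thus $W$ is local for the maps $F[0]\times Fc\to1$, and the formula above shows that $X\to q_*W$ is a levelwise weak equivalence. By adjunction, $W$ is local for $E\to1$ and for the maps $q^*\Sigma s$. It satisfies the Segal condition because each $X_c$ does. Therefore $W$ is $\cS^\Delta$-fibrant, and $X\to q_*W$ is the derived unit. It follows that $q^*$ is a Quillen equivalence.

Now let $\cS$ be empty. The map
\[ \hocolim_{c\in\C}(F[0]\times Fc)\longrightarrow\hocolim_{c\in\C}1\simeq N\C \]
is a weak equivalence in the localization, and its source is levelwise weakly contractible. So the map of constant presheaves $N\C\to1$ is a weak equivalence there. If $q^*$ is a Quillen equivalence, the same holds in $\sPsh(\DC)_{\varnothing^{\DC}}$, and $R(N\C)\to[0]$ is a Dwyer--Kan equivalence. In particular $\C$ is not empty.

Evaluating at any $c$, we find that the map of constant simplicial spaces $N\C\to1$ is a weak equivalence in $\css$. Thus $Z_0\to\Map(N\C,Z_0)$ is a weak equivalence for every complete Segal space $Z$. Every homotopy type occurs as $Z_0$, so $N\C$ is weakly contractible.
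\end{proof}

\subsection{The direction of the equivalence}

The combinatorial step in the following proof is Lumsdaine's observation on cocategories in a coherent category \cite{lumsdaine}.

\begin{theorem} \label{direction}
Let $(\C,\cS)$ be a cartesian presentation such that not every map in $\M$ is an $\cS$-equivalence. Let $\mathcal E$ be a model structure on a category of presheaves of sets, or of simplicial sets, in which every cofibration is a monomorphism. Then there is no left Quillen equivalence $\M_\cS\text{-}\Cat\to\mathcal E$.
\end{theorem}

\begin{proof}
Suppose that $L$ is one. Regard $[m]$ as an $\M$-category with mapping objects $\varnothing$ and $1$, so that $[2]=[1]\cup_{[0]}[1]$. View the objects of $\mathcal E$ as presheaves of sets, and evaluate $L[m]$ at an object of the indexing category. We obtain a cosimplicial set $K^\bullet$ in which $K^2$ is the union of the images of $\delta^{01},\delta^{12}\colon K^1\to K^2$. Here a map in $\Delta$ is named by its list of values.

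Let $x\in K^1$. If $\delta^{02}x=\delta^{01}y$, then applying $\delta^{001}\colon[2]\to[1]$ gives $x=\delta^{00}y$. If $\delta^{02}x=\delta^{12}y$, then applying $\delta^{011}$ gives $x=\delta^{11}y$. In either case $x$ comes from $K^0$.

Hence $L$ takes the cofibration $[1]_\varnothing\to[1]_1$ to an epimorphism which is also a monomorphism, that is, to an isomorphism. Since $L$ reflects weak equivalences between cofibrant objects, $\varnothing\to1$ is an $\cS$-equivalence. Taking products, $\varnothing\to A$ is an $\cS$-equivalence for every $A$, which contradicts our hypothesis.
\end{proof}

\end{document}
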